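\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\title{Hybrid limits of K3 dynamics via a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

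\begin{document}

\begin{abstract}
We give a short proof of a theorem of Irokawa: in a meromorphically degenerating family of hyperbolic automorphisms of projective K3 surfaces, Cantat's invariant measures converge in the hybrid space to Filip's non-archimedean measure. We arrange the integrals of a test function against the approximating measures in a sequence of matrices. This sequence satisfies a linear recurrence with constant coefficients, up to an error that is summable uniformly in the parameter. The recurrence takes the place of the estimates for degenerating Green functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the hybrid convergence of invariant measures for degenerating automorphisms of K3 surfaces. We first describe the result, leaving the precise definitions to Section~\ref{sec:setup}.

An automorphism of a complex projective K3 surface is \emph{hyperbolic} if its action on $H^{1,1}$ has spectral radius $\lambda>1$. Cantat \cite{Cantat} attached to such a map two invariant positive closed currents, whose product is, after normalization, the unique measure of maximal entropy.

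Consider a family $f_t:X_t\to X_t$ of hyperbolic automorphisms of projective K3 surfaces, holomorphic in $t\in\bD^*$ and meromorphic at $t=0$. Let $\eta_t$ be Cantat's probability measure on $X_t$. Expanding the coefficients in Laurent series, we also obtain a hyperbolic automorphism of a K3 surface over $\bC((t))$. Filip \cite{Filip} constructed an invariant measure on its Berkovich analytification, and we denote the corresponding probability measure by $\eta_0$.

These measures are compared in the hybrid space $X^{\hyb}$ of Berkovich \cite{Berkovich} and Boucksom--Jonsson \cite{BJ}. It is a compact space over a closed disc $\bar\bD_r$, whose fibers are the images of embeddings
\[
\psi_t:X_t\to X^{\hyb}\quad(t\neq0),\qquad \psi_0:X_{\bC((t))}^{\an}\to X^{\hyb}.
\]
The following statement was predicted by Filip \cite[\S1.1]{Filip} and proved by Irokawa \cite{Irokawa}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
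As $t\to0$, the measures $\psi_{t,*}\eta_t$ converge weakly to $\psi_{0,*}\eta_0$ on $X^{\hyb}$.
\end{thm}

The first hybrid limit theorem for equilibrium measures is due to Favre \cite{Favre}, who treated endomorphisms of projective spaces, following work of DeMarco and Faber \cite{DF} on $\bP^1$. Later results cover H\'enon maps \cite{IrokawaHenon} and rational maps over more general Berkovich bases \cite{Poineau}. Pille-Schneider \cite{PS} formulated Favre's result as a continuity theorem for Monge--Amp\`ere measures of hybrid metrics on an ample line bundle. That theorem does not apply directly here, since the relevant eigenclasses of $f^*$ are neither rational nor ample, and we do not use it. To our knowledge, \cite{Irokawa} contains the only earlier proof of Theorem~\ref{thm:intro}.

Each $\eta_t$ is constructed as a limit of measures $\eta_{n,t}$, and the difficulty is to exchange the limits $n\to\infty$ and $t\to0$. For this purpose Irokawa lifts $f$ to a $\bG_m^\rho$-torsor, estimates a sequence of Green functions on it in local coordinates on two snc models, and then passes from Green functions to measures chart by chart. We work instead with the integrals themselves. For a suitable test function $\Phi$, the number $\int\Phi\,d\eta_{n,t}$ is one entry of a $\rho\times\rho$ matrix $M_n(t)$, where $\rho$ is the Picard number of the generic fiber. One application of Stokes' formula to smooth forms on $X_t$ gives
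\begin{equation}\label{eq:intro}
M_{n+1}(t)=A_+M_n(t)A_-^{\tr}+O(\lambda^{-n})\qquad\text{uniformly in }t,
\end{equation}
where $A_\pm$ are constant matrices whose powers converge. Thus $M_n(t)$ converges uniformly, and the limits can be exchanged. This argument needs no torsor, no Green function and no local estimate for $f$. The uniformity in $t$ comes from the compactness of $X^{\hyb}$.

What is new here is the use of \eqref{eq:intro}. The exchange of limits, the test functions and the idea of Section~\ref{sec:weak} come from \cite{Favre}, and integration by parts against such test functions is used in both \cite{Favre} and \cite{Irokawa}. The use of a basis of the Picard group goes back to \cite{Cantat}, and summing the recurrence is a matrix form of Tate's telescoping argument (see \cite{CS}). Apart from standard theorems, we quote only the constructions of the hybrid space and of the measures on each single fiber. We use no result of \cite{Irokawa}.

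\subsection*{Organization of this paper}
Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:model} introduces the test functions and the Monge--Amp\`ere measures, and Section~\ref{sec:weak} treats the limit $t\to0$ for Fubini--Study metrics. These two sections involve no dynamics. In Section~\ref{sec:dynamics} we prove \eqref{eq:intro} and deduce the theorem.

\section{General setup}\label{sec:setup}

\subsection{Dynamics on complex and non-archimedean K3 surfaces}\label{subsec:K3}
Let $Y$ be a projective K3 surface over a field of characteristic $0$. The group $\Pic(Y)$ is free of finite rank $\rho$, and its intersection form has signature $(1,\rho-1)$ \cite[Chapter~1]{Huybrechts}. An automorphism $f$ is \emph{hyperbolic} if the isometry $f^*$ of $\Pic(Y)\otimes\bR$ has spectral radius $\lambda>1$. In that case $\lambda$ and $\lambda^{-1}$ are simple eigenvalues with isotropic eigenvectors. The form is negative definite on the orthogonal complement of these eigenvectors, so the other eigenvalues have modulus $1$ (see \cite{Cantat}). In particular,
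\begin{equation}\label{eq:powers}
\text{the sequences }\lambda^{-n}(f^{n})^*\text{ and }\lambda^{-n}(f^{-n})^*\text{ of operators on }\Pic(Y)\otimes\bR\text{ converge.}
\end{equation}
Write an ample class as $H=e_++e_-+w$, with $f^*e_\pm=\lambda^{\pm1}e_\pm$ and $w\cdot e_\pm=0$. Then
\begin{equation}\label{eq:kappa}
\kappa:=\lim_{n\to\infty}\lambda^{-2n}\,(f^n)^*H\cdot(f^{-n})^*H=e_+\cdot e_-=\tfrac12(H^2-w^2)>0.
\end{equation}

\begin{prop}[{\cite[Th\'eor\`eme 2.4]{Cantat}, \cite[Theorem 5.6.7, Corollary 5.6.8]{Filip}}]\label{prop:CF}
Suppose that the ground field is $\bC$ or $\bC((t))$ and that $f$ is hyperbolic. The class $e_\pm$ carries a continuous metric that is multiplied by $\lambda$ under pull-back by $f^{\pm1}$. Its curvature $\eta_\pm$ is a positive closed current on $Y^{\an}$, and $\eta_+\wedge\eta_-$ is a non-zero $f$-invariant positive measure.
\end{prop}

Metrics are written additively. Over $\bC((t))$, currents and their products are those of Chambert-Loir and Ducros \cite{CLD}.

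\subsection{The hybrid analytification}\label{subsec:hybrid}
For $0<r<1$, let $R$ be the ring of functions that are meromorphic near $\bar\bD_r$ and holomorphic away from $0$. It is contained in the Banach ring $\cA_r$ of Laurent series $\sum c_nt^n$ with $\sum_{c_n\neq0}\max(1,|c_n|)r^n<\infty$. Let $X\subset\bP^N_R$ be a smooth projective family of surfaces, with homogeneous coordinates $z=(z_0,\dots,z_N)$. Its \emph{hybrid space} $X^{\hyb}$ is the Berkovich analytification of $X\otimes_R\cA_r$. We give $\bC((t))$ the $t$-adic norm with $|t|=r$, and put
\[
X_0:=X^{\an}_{\bC((t))},\qquad \epsilon(t):=\frac{\log r}{\log|t|}\quad(0<|t|\le r).
\]
Note that $\epsilon(t)\to0$ as $t\to0$. We need only the following two properties \cite[\S1.3]{Favre}.
\begin{itemize}
\item[(H1)] The space $X^{\hyb}$ is compact Hausdorff and maps continuously to $\bar\bD_r$. The fiber over $0$ is $X_0$, and its complement is the complex family $\bigcup_{0<|t|\le r}X_t$ with its usual topology.
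\item[(H2)] A Zariski open set $U\subset X$ defines an open set $U^{\hyb}\subset X^{\hyb}$. If $h$ is regular on $U$, the function equal to $|h|^{\epsilon(t)}$ over $t\neq0$ and to $|h|$ over $t=0$ is continuous on $U^{\hyb}$.
\end{itemize}
From now on we regard each $X_t$ as a subset of $X^{\hyb}$ and omit the maps $\psi_t$.

If $r'<r$, raising seminorms to the power $\log r/\log r'$ identifies the hybrid space of radius $r'$ with the part of $X^{\hyb}$ over $\bar\bD_{r'}$. So we are free to decrease $r$ when studying limits as $t\to0$.

\subsection{Families of hyperbolic automorphisms}\label{subsec:family}
Let $K$ be the field of meromorphic germs at $t=0$. A family as in Section~\ref{sec:intro} is a projective K3 surface $X_K$ with a hyperbolic automorphism $f$. Since $K$ is the union of the rings $R$ as $r\to0$, we may assume that $X$, $f$ and $f^{-1}$ are defined over $R$. Put $H=\cO(1)|_X$.

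Intersection numbers of line bundles on $X$ are the same over $K$, over $\bC((t))$ and on every complex fiber. The spectral radius is the exponential growth rate of $(f^n)^*H\cdot H$. Hence $f$ is hyperbolic over $K$ if and only if it is hyperbolic on the fibers, and $\lambda$ and $\kappa$ do not depend on the fiber. For every $t\in\bar\bD_r$, including $t=0$, let $\eta_t$ be the probability measure on $X_t$ proportional to the measure $\eta_+\wedge\eta_-$ of Proposition~\ref{prop:CF}.

\section{Model functions and Fubini--Study measures}\label{sec:model}

\subsection{Notation}
A \emph{generating system} of a line bundle $L$ on $X$ is a finite family $a=(a_i)$ of global sections with no common zero. In a local frame of $L$, put
\[
\|a\|=\Bigl(\sum_i|a_i|^2\Bigr)^{1/2}\ \text{ over }t\neq0,\qquad \|a\|=\max_i|a_i|\ \text{ over }t=0.
\]
If $b$ is a generating system of $L'$, then $a\otimes b=(a_ib_j)$ is one of $L\otimes L'$, and $\|a\otimes b\|=\|a\|\,\|b\|$. With $dd^c=\frac{i}{\pi}\partial\bar\partial$, the form $\omega_a=dd^c\log\|a\|$ is the pull-back of the Fubini--Study form by the map to projective space defined by $a$. On each complex fiber it is smooth, closed and semipositive, and it represents $c_1(L)$.

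\subsection{Model functions}
Let $c,c'$ be generating systems of the same line bundle, and let $q>0$ be rational. The \emph{model function} attached to $(c,c',q)$ is
\[
\Phi=q\,\epsilon(t)\log\frac{\|c\|}{\|c'\|}\ \text{ on }X_t\ (t\neq0),\qquad
\Phi=q\log\frac{\|c\|}{\|c'\|}\ \text{ on }X_0 .
\]
This is a smooth variant of the functions in \cite[\S2]{Favre}. On a complex fiber,
\begin{equation}\label{eq:ddc}
dd^c\Phi=q\,\epsilon(t)\,(\omega_c-\omega_{c'}).
\end{equation}
The density statement below is a form of a theorem of Gubler \cite{Gubler}, and we prove it in the usual way.

\begin{lmm}\label{lmm:model}
Model functions are continuous, hence bounded, on $X^{\hyb}$. Their restrictions to $X_0$ are dense in $C^0(X_0,\bR)$.
\end{lmm}

\begin{proof}
Continuity away from $X_0$ is clear. Replacing the Euclidean norms by maximum norms changes $\Phi$ by $O(\epsilon(t))$, and the resulting function is continuous by (H2). This gives continuity along $X_0$.

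The restrictions to $X_0$ form a $\bQ$-vector space: use tensor products for sums, and exchange $c$ and $c'$ for negatives. This space contains the constant $\log r$, given by $c=(t)$ and $c'=(1)$. It is stable under $\Phi\mapsto\max(\Phi,0)$, which replaces $c$ by the concatenation of $c$ and $c'$. By the lattice form of the Stone--Weierstrass theorem, it remains to separate two points $x\neq y$ of $X_0$.

Choose a linear form $\ell$ with complex coefficients that vanishes at neither point. For some homogeneous polynomial $P$, the function $|P/\ell^{\deg P}|$ takes different values at $x$ and $y$. We may take the coefficients of $P$ in $\bC[t,t^{-1}]$, which is dense in $\bC((t))$. Then, for $Q=P$ or $Q=\ell$ and $d=\deg Q$, the function $g=\log(|Q|/\|z\|^d)$ takes different values at $x$ and $y$. The systems $c=(Q,t^kz_0^d,\dots,t^kz_N^d)$ and $c'=(z_0^d,\dots,z_N^d)$ give the function $\max(g,k\log r)$ on $X_0$, which separates $x$ and $y$ for large $k$.
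\end{proof}

\subsection{Mixed Monge--Amp\`ere measures}\label{subsec:MA}
Let $a$ and $b$ be generating systems of $L$ and $L'$. For $t\neq0$, put $\MA_t(a,b)=\omega_a\wedge\omega_b|_{X_t}$.

For $t=0$, take an snc model $\pi:\cX\to\bD_{r'}$ of $X$, over a small disc, on which the maps to projective spaces defined by $a$ and $b$ extend holomorphically. One is obtained by resolving the closure of their joint graph. Then $\omega_a$ and $\omega_b$ extend to smooth semipositive forms on $\cX$. They represent the pull-backs $\cL_a$ and $\cL_b$ of $\cO(1)$, whose model metrics on $X_0$ are $\log\|a\|$ and $\log\|b\|$. Write the special fiber as $\cX_0=\sum_Em_EE$, and let $x_E\in X_0$ be the divisorial point given by $|h(x_E)|=r^{\ord_E(h)/m_E}$. The mixed Monge--Amp\`ere measure of the two metrics \cite{CL} is
\begin{equation}\label{eq:MA0}
\MA_0(a,b)=\sum_Em_E\,(\cL_a\cdot\cL_b\cdot E)\,\delta_{x_E}
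=\sum_Em_E\Bigl(\int_E\omega_a\wedge\omega_b\Bigr)\delta_{x_E}.
\end{equation}
It is independent of $\cX$ and agrees with the product of the curvature currents defined in \cite{CLD}. For every $t\in\bar\bD_r$, the measure $\MA_t(a,b)$ has mass $L\cdot L'$.

\section{Weak convergence of Fubini--Study measures}\label{sec:weak}

The next result is a version of \cite[Theorem 3.4]{Favre} and \cite[Proposition 4.2]{Irokawa}. The proof is Favre's argument, shortened by the portmanteau theorem.

\begin{prop}\label{prop:FS}
For generating systems $a,b$ and a model function $\Phi$,
\[
\lim_{t\to0}\int_{X_t}\Phi\,d\MA_t(a,b)=\int_{X_0}\Phi\,d\MA_0(a,b).
\]
\end{prop}

\begin{proof}
Take $\cX$ as in Section~\ref{subsec:MA}. We have $\log|\pi-t|\to\log|\pi|$ in $L^1_{\mathrm{loc}}(\cX)$ as $t\to0$. By the Poincar\'e--Lelong formula, the positive measures $\MA_t(a,b)$ therefore converge weakly on $\cX$ to
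\[
\nu=\sum_Em_E\;\omega_a\wedge\omega_b|_E .
\]
For small $t$ they are supported in a fixed compact set, because $\pi$ is proper.

Let $\Phi$ be attached to $(c,c',q)$. Dividing by one non-zero section, we regard the non-zero entries of $c$ and $c'$ as meromorphic functions $h$ on $\cX$. There is an analytic set $Z\subset\cX_0$ of dimension at most one, containing all intersections of distinct components, with the following property: near each $p\in E\setminus Z$, the functions $t$ and $h$ are units times powers of a local equation of $E$. As a point of $\cX\setminus\cX_0$ tends to $p$, we get
\[
\epsilon(t)\log|h|=\log r\cdot\frac{\log|h|}{\log|t|}\longrightarrow\log r\cdot\frac{\ord_E(h)}{m_E}=\log|h(x_E)|,
\]
and hence $\Phi\to\Phi(x_E)$.

Extend $\Phi$ from $\cX\setminus\cX_0$ to $\cX$ by the value $\Phi(x_E)$ on $E\setminus Z$ and by $0$ on $Z$. The extension $\tilde\Phi$ is bounded by Lemma~\ref{lmm:model}, it is continuous outside $Z$, and $\nu(Z)=0$. By the portmanteau theorem, $\int\Phi\,d\MA_t(a,b)\to\int\tilde\Phi\,d\nu$. The last integral is $\int\Phi\,d\MA_0(a,b)$ by \eqref{eq:MA0}.
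\end{proof}

\section{Hybrid dynamics}\label{sec:dynamics}

\subsection{The approximating measures and the main theorem}
We return to the family of Section~\ref{subsec:family}. For $n\ge0$ and $t\in\bar\bD_r$, put
\[
\eta_{n,t}=\lambda^{-2n}\MA_t\bigl((f^n)^*z,(f^{-n})^*z\bigr).
\]
By \eqref{eq:kappa}, the mass of $\eta_{n,t}$ tends to $\kappa$. The measures of Cantat and Filip are constructed as the limits of these measures:
\begin{equation}\label{eq:construction}
\lim_{n\to\infty}\eta_{n,t}=\kappa\,\eta_t\quad\text{weakly, for each fixed }t\in\bar\bD_r .
\end{equation}
See \cite{Cantat} and \cite[\S5.6]{Filip}; this is also how $\eta_t$ is defined in \cite[\S5.1]{Irokawa}. Statement \eqref{eq:construction} concerns one fiber at a time and asserts no uniformity in $t$. For completeness, we derive it from Proposition~\ref{prop:CF} in Remark~\ref{rem:construction}.

\begin{thm}\label{thm:main}
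For every continuous function $\Psi:X^{\hyb}\to\bR$,
\[
\lim_{t\to0}\int_{X_t}\Psi\,d\eta_t=\int_{X_0}\Psi\,d\eta_0 .
\]
\end{thm}

In view of Lemma~\ref{lmm:model} and Proposition~\ref{prop:FS}, the essential point is to show that $\int\Phi\,d\eta_{n,t}$ converges uniformly in $t\neq0$ when $\Phi$ is a model function.

\subsection{A recurrence for complex parameters}\label{subsec:recurrence}
Choose very ample line bundles $L_1=H,L_2,\dots,L_\rho$ forming a basis of $\Pic(X_K)\otimes\bQ$, with generating systems $s_1=z,s_2,\dots,s_\rho$. There are integers $m\ge1$ and $k^\pm_{ij}$, and isomorphisms
\begin{equation}\label{eq:iso}
(f^{\pm1})^*L_i^{\otimes m}\simeq\bigotimes_jL_j^{\otimes k^\pm_{ij}}\qquad(i=1,\dots,\rho).
\end{equation}
We decrease $r$ once and for all so that these finitely many data are defined over $R$. Put $A_\pm=(k^\pm_{ij})/(m\lambda)$. By \eqref{eq:powers}, the powers of $A_+$ and of $A_-$ converge.

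Move the factors with negative exponent in \eqref{eq:iso} to the left-hand side. The tensor products of the $s_j$ and of $(f^{\pm1})^*s_i$ then give two generating systems of one line bundle, one from each side. Let $u_{\pm,i}$ be their model function with $q=1/m$, the left-hand system being the numerator. Write $u_\pm$ for the column $(u_{\pm,i})_i$ and $\omega$ for the column $(\omega_{s_i})_i$. By \eqref{eq:ddc}, on every complex fiber $X_t$,
\[
(f^{\pm1})^*\omega=\lambda A_\pm\,\omega+\epsilon(t)^{-1}dd^cu_\pm .
\]
Pulling back by $f^{\pm n}$, we see that the columns $\omega^\pm_n=\lambda^{-n}(f^{\pm n})^*\omega$ of semipositive forms satisfy
\begin{equation}\label{eq:forms}
\omega^\pm_{n+1}-A_\pm\omega^\pm_n=\lambda^{-n-1}\epsilon(t)^{-1}\,dd^c(u_\pm\circ f^{\pm n}).
\end{equation}

Fix a model function $\Phi$, attached to generating systems $c,c'$ of a line bundle $L$ and to a number $q$. For $0<|t|\le r$, define the $\rho\times\rho$ matrix
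\[
M_n(t)=\int_{X_t}\Phi\;\omega^+_n\wedge(\omega^-_n)^{\tr}.
\]
Its $(1,1)$ entry is $\int\Phi\,d\eta_{n,t}$. The matrix $M_0(t)$ is bounded in $t$, because $\Phi$ is bounded and the masses $L_i\cdot L_j$ are constant.

\begin{prop}\label{prop:recurrence}
There is a constant $C$ such that, for all $n\ge0$ and $0<|t|\le r$,
\[
\bigl\|M_{n+1}(t)-A_+M_n(t)A_-^{\tr}\bigr\|\le C\lambda^{-n}.
\]
\end{prop}

\begin{proof}
The matrix to be estimated is
\[
\int_{X_t}\Phi\,(\omega^+_{n+1}-A_+\omega^+_n)\wedge(\omega^-_{n+1})^{\tr}
+A_+\int_{X_t}\Phi\;\omega^+_n\wedge(\omega^-_{n+1}-A_-\omega^-_n)^{\tr}.
\]
By \eqref{eq:forms}, each entry of each of the two integrals is $\lambda^{-n-1}$ times a number
\[
I=\epsilon(t)^{-1}\int_{X_t}\Phi\;dd^cv\wedge\gamma,
\]
where $v$ is an entry of $u_\pm\circ f^{\pm n}$ and $\gamma$ is an entry of $\omega^-_{n+1}$ or of $\omega^+_n$. The functions and forms are smooth on the compact surface $X_t$, and $\gamma$ is closed and semipositive. So Stokes' formula and \eqref{eq:ddc} give
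\[
|I|=q\,\Bigl|\int_{X_t}v\,(\omega_c-\omega_{c'})\wedge\gamma\Bigr|\le2q\,\sup_{X_t}|v|\;\bigl(L\cdot[\gamma]\bigr).
\]
Now $\sup|v|\le\max_{\pm,i}\sup_{X^{\hyb}}|u_{\pm,i}|$, which is finite by Lemma~\ref{lmm:model}. The number $L\cdot[\gamma]$ is an entry of $A_\pm^k\,(L\cdot L_j)_j$ with $k=n$ or $n+1$. It is independent of $t$, and it is bounded in $n$ because the powers of $A_\pm$ converge.
\end{proof}

\begin{lmm}\label{lmm:sum}
Let $T$ be an endomorphism of a finite-dimensional normed space $V$ whose powers converge. Let $y_n$ be maps from a set to $V$ such that $y_0$ is bounded and $\sum_n\sup\|y_{n+1}-Ty_n\|<\infty$. Then $y_n$ converges uniformly.
\end{lmm}

\begin{proof}
With $d_k=y_{k+1}-Ty_k$, we have $y_n=T^ny_0+\sum_{k<n}T^{n-1-k}d_k$. Each term converges uniformly as $n\to\infty$. The $k$-th term of the sum is bounded by $\sup_j\|T^j\|\cdot\sup\|d_k\|$, which is summable in $k$.
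\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Phi$ be a model function, and put $F_n(t)=\int\Phi\,d\eta_{n,t}$ for $t\in\bar\bD_r$. The powers of the operator $M\mapsto A_+MA_-^{\tr}$ converge. By Proposition~\ref{prop:recurrence} and Lemma~\ref{lmm:sum}, $M_n$, and hence $F_n$, converges uniformly on $\bar\bD_r\setminus\{0\}$. Each $F_n$ is continuous at $0$ by Proposition~\ref{prop:FS}. Therefore $F_n$ converges uniformly on $\bar\bD_r$, and its limit is continuous at $0$. By \eqref{eq:construction}, this limit is $\kappa\int\Phi\,d\eta_t$. Since $\kappa>0$, the theorem holds for $\Phi$.

Now let $\Psi$ be continuous and let $\delta>0$. By Lemma~\ref{lmm:model}, there is a model function $\Phi$ with $|\Psi-\Phi|<\delta$ on $X_0$. By (H1), the image in $\bar\bD_r$ of the set $\{|\Psi-\Phi|\ge\delta\}$ is compact and does not contain $0$. So $|\Psi-\Phi|<\delta$ on $X_t$ for all small $t$. As the $\eta_t$ are probability measures,
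\[
\limsup_{t\to0}\Bigl|\int\Psi\,d\eta_t-\int\Psi\,d\eta_0\Bigr|\le2\delta .
\]
Letting $\delta\to0$ finishes the proof. \qed

\begin{rem}\label{rem:construction}
Here is a verification of \eqref{eq:construction}. Fix $t\in\bar\bD_r$, and let $\phi$ be the column of metrics $\log\|s_j\|$ on $X_t$. Put $\sigma=1/\epsilon(t)$ if $t\neq0$, and $\sigma=1$ if $t=0$. By the definition of $u_\pm$, we have $(f^{\pm1})^*\phi=\lambda A_\pm\phi+\sigma u_\pm$. Hence
\[
\lambda^{-n}(f^{\pm n})^*\phi=A_\pm^n\phi+g_n^\pm,\qquad
g^\pm_0=0,\quad g^\pm_{n+1}=A_\pm g^\pm_n+\sigma\lambda^{-n-1}u_\pm\circ f^{\pm n}.
\]
By Lemma~\ref{lmm:sum}, the continuous functions $g_n^\pm$ converge uniformly on $X_t$. So, in local frames of the $L_j$, the plurisubharmonic potentials of $\lambda^{-n}(f^{\pm n})^*\log\|z\|$ converge locally uniformly. The limit is a continuous metric on $e_\pm$ that $f^{\pm1}$ multiplies by $\lambda$.

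Such a metric is unique up to a constant. Indeed, if $g$ is bounded and $g\circ f^{\pm1}-\lambda g$ is constant, then the oscillation of $g$ equals $\lambda$ times itself, so it is zero. The curvature of the limit is therefore the current $\eta_\pm$ of Proposition~\ref{prop:CF}. Finally, mixed Monge--Amp\`ere measures are weakly continuous under locally uniform limits of Fubini--Study potentials, by \cite[Corollary~1.6]{Demailly} over $\bC$ and by \cite[Corollaire~5.6.5]{CLD} over $\bC((t))$. Thus $\eta_{n,t}\to\eta_+\wedge\eta_-$, and this limit has mass $\kappa$.
\end{rem}

\end{document}
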